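\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Oc}{\Omega_{\mathrm{c_3}}}
\newcommand{\gpf}{\mathcal{E}^{\mathrm{GP}}}
\newcommand{\gpe}{E^{\mathrm{GP}}}
\newcommand{\gve}{E^{\mathrm{gv}}}
\newcommand{\gpm}{\Psi^{\mathrm{GP}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bx}{\bar x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\curl}{\operatorname{curl}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{The Third Critical Speed and the Restoration of Rotational Symmetry in the Gross-Pitaevskii Theory on a Disc}
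\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Gross-Pitaevskii energy of a Bose gas rotating at speed $\Om$ in the unit disc, with Dirichlet or Neumann conditions and coupling $\eps^{-2}\gg1$. We prove that the transition to a giant vortex takes place at
$\Oc=\frac{2}{3\pi\eps^2}\big(|\log\eps|+\log|\log\eps|+C_*+o(1)\big)^{-1}$,
with an explicit constant $C_*$. At every larger speed, each minimizer is exactly an eigenfunction of angular momentum. This disproves, in the giant vortex regime, a symmetry breaking statement of Correggi, Pinsker, Rougerie and Yngvason. Below $\Oc$ the bulk contains vortices. When $\Om/\Oc$ tends to a number in $(0,1)$ they fill an annulus, whose radii and vortex density we compute.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

A rotating Bose-Einstein condensate stores angular momentum in quantized vortices. If it is held by a hard wall, the rotation can be made arbitrarily fast, and three critical speeds are expected \cite{FB}. Vortices appear at the first, and a central hole opens at the second. At the third, $\Oc$, the vortices leave the annulus that carries the mass. The resulting state is called a giant vortex. This paper is about the third transition and the phases on either side of it.

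On the unit disc $\mathcal B$, with polar coordinates $(r,\vartheta)$, the Gross-Pitaevskii (GP) functional is
\begin{equation}
\gpf[\Psi]=\int_{\mathcal B}\left\{|\nabla\Psi|^2-2\Om\,\Psi^*(-i\partial_\vartheta)\Psi+\eps^{-2}|\Psi|^4\right\}.
\end{equation}
It is minimized under the constraint $\|\Psi\|_2=1$, either in $H^1_0(\mathcal B)$ (Dirichlet problem) or in $H^1(\mathcal B)$ (Neumann problem). \emph{All statements and proofs below apply to both problems.} We write $\gpe$ for the minimum and $\gpm$ for any minimizer. For $m\in\mathbb Z$, let $E_m$ be the minimum over functions $g(r)e^{im\vartheta}$. By convexity in $|g|^2$ it is attained by a profile $g_m$ that is unique up to a phase, and we take $g_m>0$ for $0<r<1$. We set
\[
\gve:=\min_{m}E_m=E_n
\]
and call any such $n$ optimal.

For $|\log\eps|\ll\Om\ll\eps^{-2}|\log\eps|^{-1}$ the vortices are uniformly distributed in the bulk \cite{CY,CPRY}. The giant vortex appears in the regime
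\begin{equation}\label{regime}
\Om=\Om_0\,\eps^{-2}|\log\eps|^{-1}.
\end{equation}
For fixed $\Om_0>2/(3\pi)$, Correggi, Rougerie and Yngvason \cite{CRY} (Neumann) and Correggi, Pinsker, Rougerie and Yngvason \cite{CPRY} (Dirichlet) proved that $\gpm$ has no zeros in a bulk annulus. This annulus excludes the hole and, in \cite{CPRY}, a layer along the wall. The latter paper also shows that $\gpe=\gve+o(|\log\eps|^2)$, and conjectures that the constant $2/(3\pi)$ is optimal. For the Neumann problem optimality is due to Rougerie \cite{R}, who found a circle of vortices when
\[
\frac{\log|\log\eps|}{|\log\eps|}\ll \frac2{3\pi}-\Om_0\ll1 .
\]
He left open both the speeds closer to the threshold and the vortex distribution for fixed $\Om_0<2/(3\pi)$. For soft traps, where the transition is different, see \cite{CPRY2,CD}.

We determine that distribution, and we locate the transition with relative error $o(|\log\eps|^{-1})$:
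\begin{equation}\label{Oc}
\Oc=\Om_\eps(o(1)),\qquad
\Om_\eps(\eta):=\frac{2}{3\pi\eps^2\left(|\log\eps|+\log|\log\eps|+C_*-\eta\right)}.
\end{equation}
Our main result, Theorem \ref{symmetry}, identifies the minimizers exactly at all higher speeds. The constant is
\begin{equation}\label{Cstar}
C_*=\log\frac{24}{\sqrt\pi}-4+\frac{2\gamma}{\pi}-2\int_0^\infty\frac{K_1(k)}{I_1(k)}\,I_1(k/2)^2\dd k .
\end{equation}
Here $I_1,K_1$ are modified Bessel functions and $\gamma$ is the core energy of \cite{BBH}. That is, with $e^{\rm GL}_\epsilon(v)=\frac12|\nabla v|^2+\frac1{4\epsilon^2}(1-|v|^2)^2$,
\begin{equation}\label{gamma}
\min\Big\{\int_{\mathcal B}e^{\rm GL}_\epsilon(v):\ v=e^{i\vartheta}\text{ on }\partial\mathcal B\Big\}=\pi\log\frac1\epsilon+\gamma+o(1)\qquad(\epsilon\to0).
\end{equation}

\subsection{The Regime $\Om_0<2/(3\pi)$: An Annulus of Vortices}

In the regime \eqref{regime} we use the radial variable $x=1+\sqrt\pi\,\eps\Om\log r$. The bulk corresponds to $0<x<1$, and the density there is asymptotically proportional to $x$. Put $\lambda=\pi\Om_0/4\in(0,\frac16)$ and $a_-=\sqrt{3\lambda/2}$, and let $a_+$ be the unique solution in $(\frac12,1)$ of
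\begin{equation}\label{aplus}
2a(1-a)^2(2+a)=3\lambda(1+a^2).
\end{equation}
Let $v$ be the continuous function that equals $x-\frac23+\frac{\lambda}{2x}$ on $[a_-,a_+]$ and is constant on either side of this interval.

\begin{teo}[\textbf{Energy and distribution of vorticity}]\label{annulus}
Assume \eqref{regime} with $0<\Om_0<2/(3\pi)$ fixed. As $\eps\to0$,
\[
\gpe=\gve-\frac{8}{\pi\eps^2}\Big(\int_0^1x\,v(x)^2\dd x+o(1)\Big).
\]
Let $u=\gpm/(g_ne^{in\vartheta})$. For every $\psi=\psi(x,\vartheta)$ in $C^1_c((0,1)\times S^1)$,
\[
\frac{\eps}{2\pi}\int_{\mathcal B}\psi\,\curl\operatorname{Im}(u^*\nabla u)\longrightarrow
\frac{2}{\sqrt\pi}\int_{a_-}^{a_+}\!\int_0^{2\pi}\psi\,\Big(1-\frac{\lambda}{2x^2}\Big)\frac{\dd\vartheta}{2\pi}\dd x .
\]
Moreover there are non-overlapping polar rectangles $Q$, with centers $z_Q$ and diameters $o(\eps)$, on whose boundaries $\gpm$ has well defined degrees $d_Q$, such that $\eps\sum d_Q\psi(z_Q)$ and $\eps\sum|d_Q|\psi(z_Q)$ converge to the same limit.
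\end{teo}

\begin{rem}[\textit{Vortex density}]
The number of vortices per unit area is $\frac{\Om}{\pi}(1-\frac{\lambda}{2x^2})$ for $a_-<x<a_+$, and negligible in the rest of the bulk. As $\Om_0\to0$ one recovers the uniform distribution of \cite{CY,CPRY}. As $\Om_0\to2/(3\pi)$ the annulus shrinks to the circle $x=\frac12$ found in \cite{R}.
\end{rem}

\subsection{The Regime $\Om\approx\Oc$: The Last Vortices}

\begin{teo}[\textbf{Vortices below the threshold}]\label{vortices}
Fix $c,\eta>0$. If $\eps$ is small enough and $c\,\eps^{-2}|\log\eps|^{-1}\le\Om\le\Om_\eps(-\eta)$, then $\gpe<\gve$. Moreover every minimizer vanishes at a point where
\[
4x(1-x)\ge\tfrac{3\pi}{2}\eps^2|\log\eps|\,\Om-o(1).
\]
\end{teo}

In particular the conjecture of \cite{CPRY} on $\Oc$ holds.

\subsection{The Regime $\Om>\Oc$: Restoration of Rotational Symmetry}

\begin{teo}[\textbf{Exact giant vortex}]\label{symmetry}
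For every $\eta>0$ there is $\eps_0>0$ such that, for $\eps<\eps_0$ and all $\Om\ge\Om_\eps(\eta)$, one has $\gpe=\gve$, and the GP minimizers are exactly the functions
\[
e^{i\alpha}g_n(r)e^{in\vartheta},\qquad \alpha\in\mathbb R,\quad n\text{ optimal}.
\]
\end{teo}

Thus the only zero in the open disc is the origin. Each $E_m$ is affine in $\Om$ with slope $-2m$, so the minimizer is unique up to a phase, except for a discrete set of speeds.

\begin{rem}[\textit{Comparison with \cite{CPRY}}]
Theorem \ref{symmetry} strengthens Theorem 1.3 of \cite{CPRY} and removes the error term of its Theorem 1.4 above $\Oc$. It contradicts Theorem 1.6 there, which asserts that no minimizer is an eigenfunction of angular momentum once $\eps$ is small and $\eps\Om$ is large. A boundary term is missing from the proof of that statement, as explained in Appendix \ref{secvar}. Below the threshold the symmetry is indeed broken, by Theorem \ref{vortices} and \cite[Theorem 1.1]{CPRY}.
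\end{rem}

\begin{rem}[\textit{Meaning of \eqref{Oc}}]
Theorems \ref{vortices} and \ref{symmetry} leave a window of relative width $o(|\log\eps|^{-1})$. We make no claim about it. In particular we do not prove that the two phases cannot alternate inside it.
\end{rem}

\subsection{Organization of the Paper}

Section \ref{prelim} contains profile estimates that are uniform up to $\Om=\infty$, and the decoupling of the energy. The decoupling goes back to \cite{LM}, and the potential function is used as in \cite{AAB,CRY}. To obtain exact symmetry we bound this function pointwise where the density is low. This idea comes from Aftalion, Jerrard and Royo-Letelier \cite{AJR}, who worked below the first critical speed; see also \cite{AR} for the Ginzburg-Landau (GL) energy on a fixed annulus.

Section \ref{lower} proves the energy lower bounds. It relies on vortex balls \cite{J,Sa,SS} and on a Jacobian estimate \cite{JS}, which we derive from a grid as in \cite{ABO}. The constant $C_*$ is reached by testing the current against the \emph{maximum} of one-vortex stream functions, which works for any number of vortices. Theorems \ref{annulus} and \ref{vortices} are proved in Section \ref{below}, and Theorem \ref{symmetry} in Section \ref{above}. The Appendix discusses the stream function and the second variation.

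\section{Preliminary Estimates: Density Profile and Potential Function}\label{prelim}

From now on $\Om\ge c\,\eps^{-2}|\log\eps|^{-1}$ and $\eps$ is small. Constants and error terms are uniform in $\Om$, but may depend on $c$ and $\eta$.

\subsection{Rescaling}

Set
\[
w=\max\{(\sqrt\pi\eps\Om)^{-1},\Om^{-2/3}\},\quad \xi^2=\frac{\pi\eps^2}{2w},\quad h=2\Om w^2,\quad \ell=\frac{2\pi}{w}.
\]
Then $\sigma:=2\Om^2w^3=\max\{\xi^{-2},2\}$, and
\begin{equation}\label{scales}
w\le C\eps|\log\eps|,\quad w+\eps\le\xi,\quad w\le C\eps h,\quad \xi w\le\eps,\quad h(1+\xi)\le2h+C\eps .
\end{equation}
If $h$ is bounded below by a positive constant, then $w=(\sqrt\pi\eps\Om)^{-1}$ and
\begin{equation}\label{hL}
h=\frac{2}{\pi\eps^2\Om}\le CL,\qquad L:=\log\frac1\xi=\frac12\log\frac{h}{\sqrt\pi\,\eps}.
\end{equation}

We use conformal coordinates $z=(x,y)\in(-\infty,1)\times\T$, with $\T=\mathbb R/\ell\mathbb Z$, defined by $r=e^{w(x-1)}$ and $\vartheta=wy$. We also put $\bx=1-(1-r^2)/(2w)$. Thus $\dd\bx=r^2\dd x$ and $0\le\bx-x\le w(1-x)^2$.

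Let $f=\sqrt{\pi w}\,g_m$, $\rho=f^2$ and $\sigma_m=2m^2w^3$. Then $E_m=m^2-2m\Om+2w^{-2}\G[f]$, and $f$ minimizes
\[
\G[f]=\int_{-\infty}^1\Big\{f'^2+\sigma_m(1-\bx)f^2+\frac{r^2f^4}{2\xi^2}\Big\}\dd x\qquad\text{under}\qquad\int\rho\dd\bx=\frac12 .
\]
The variational equation is
\begin{equation}\label{EL}
f''=r^2Wf,\qquad W=\sigma_m\frac{r^{-2}-1}{2w}+\frac{\rho}{\xi^{2}}-\nu,\qquad \nu=2\G[f]+\xi^{-2}\!\int\rho^2\dd\bx .
\end{equation}
For $\Om/2\le m\le2\Om$ a fixed trial function gives $\G[f]\le C\sigma$, and therefore
\begin{equation}\label{rough}
0<\nu\le C\sigma,\qquad\int(1-\bx)\rho\dd x\le C,\qquad N:=2\int\rho\dd x=1+\OO(w).
\end{equation}
Finally we define
\begin{equation}\label{bbeta}
b=w(\Om r^2-m)=w(\Om-m)-h(1-\bx),\qquad \beta=2\int\rho b\dd x=w(\Om-mN).
\end{equation}

\begin{lem}[\textbf{Optimal winding number}]\label{optimal}
If $n$ is optimal, then $|n-\Om|\le C\Om w$, and $|\beta|\le w$ for $m=n$.
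\end{lem}

\begin{proof}
We have $E_m\ge(m-\Om)^2-\Om^2$ and $E_{\lfloor\Om\rfloor}\le-\Om^2+C\Om^2w$, so \eqref{rough} applies to $n$. Using $g_n$ as a trial profile for $E_{n\pm1}$ gives $0\le(1\pm2n)N\mp2\Om$. Hence $|\Om-nN|\le N/2\le1$.
\end{proof}

We fix an optimal $n$ and call $m$ \emph{admissible} if $|m-n|\le\eps^{-1/2}$. Only such $m$ are considered below. They satisfy $\sigma_m=\sigma(1+\OO(w))$, $|b|\le Ch(2-\bx)$ and $|\beta|\le Ch$.

\subsection{The Profile and the Potential Function}

Let $I=[\frac13,\frac23]$.

\begin{pro}[\textbf{Estimates for $\rho$}]\label{profile}
There is a small constant $\xi_0>0$ such that the following holds.

(i) $\rho$ increases up to a point $x_*\le1$ and decreases afterwards. Moreover $\rho\le C$ everywhere and $\rho\ge c$ on $I$.

(ii) If $\xi\le\xi_0$, then $\rho\le x_++C\xi^{1/3}$ everywhere, $\rho\ge x-C\xi^{1/3}$ for $x\le1-C\xi^{1/3}$, and
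\[
\|\rho-x\|_{L^2(0,1)}+\int_{-\infty}^0(1-\bx)\rho\dd x+|\xi^2\nu-1|\le C\xi^{1/2}.
\]
\end{pro}

\begin{proof}
Near $-\infty$ we have $W>0$ and $f'>0$. Let $x_*\le1$ be the first zero of $f'$, which exists by the boundary condition. Then $W(x_*)\le0$. The first term of $W$ has negative derivative. Hence $W<0$ just to the right of $x_*$, and $W$ stays negative as long as $f$ decreases. So $f$ decreases on $[x_*,1]$. If $\sigma=\xi^{-2}$, then $W(x_*)\le0$ gives $\rho\le\xi^2\nu\le C$. Otherwise $\sigma=2$ and $f$ is bounded in $H^1$, so again $\rho\le C$.

Let $\xi\le\xi_0$. The trial function $\min\{x_+\xi^{-1/2},\sqrt{x_+},(1-x)/\xi\}$, once normalized, gives $\xi^2\G[f]\le\frac13+C\xi$. On the other hand, by $r\le1$ and the mass constraint,
\[
\xi^2\G[f]+Cw\ge\int(1-\bx)\rho\dd x+\frac12\int\rho^2\dd\bx\ge\frac13+\frac12\int(\rho-\bx_+)^2\dd\bx .
\]
Therefore $\int(\rho-\bx_+)^2\dd\bx\le C\xi$. Up to errors $\OO(\xi^{1/2})$ it follows that $\int\rho^2\dd\bx=\frac13$, $\xi^2\nu=1$, and
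\begin{equation}\label{moment}
\int_{-\infty}^1(1-\bx)\rho\dd x=\int_0^1(1-\bx)\rho\dd x=\tfrac16 .
\end{equation}
Now $W(x_*)\le0$ gives $\rho(x_*)\le\bx_*+C\xi^{1/2}$. Also, every $\bx$-interval of length $\xi^{1/3}$ contains a point where $|\rho-\bx_+|\le C\xi^{1/3}$. Together with the monotonicity on both sides of $x_*$, these two facts give the pointwise bounds in (ii). For small $\xi_0$ they imply $\rho\ge\frac14$ on $I$.

If $\xi>\xi_0$, the coefficient $r^2W$ is bounded on bounded sets. By \eqref{rough} and $\rho\le C$, we have $\rho\ge c$ at some point of $[-C,1-c]$. Harnack's inequality then gives $\rho\ge c$ on $I$.
\end{proof}

With $\zeta(x)=\min\{1,(3x-1)_+\}$ we define the potential function
\[
F(x)=2\int_{-\infty}^x\rho b\dd x'-\beta\zeta(x),\qquad\text{so that}\quad F(-\infty)=F(1)=0 .
\]

\begin{pro}[\textbf{Estimates for $F$}]\label{potential}
(i) There is $x_1\in[-C,0)$ such that
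\[
|F|<\rho\ \text{ on }(-\infty,x_1],\qquad |F|\le Ch\min\{x_++\xi^{1/2},\,1-x\}\,\rho\ \text{ on }[x_1,1].
\]
(ii) If $\xi\le\xi_0$, then up to errors $\OO(h\xi^{1/2})$ one has $\beta=0$ and, on $[0,1]$,
\[
b=h(x-\tfrac23),\qquad F=-\tfrac23hx^2(1-x).
\]
\end{pro}

\begin{proof}
(i) Let $x_{\rm h}<1$ be the zero of $\sigma_m(1-\bx)-\nu r^2$, and put $q=e^{2w(x-x_{\rm h})}$. For $x<x_{\rm h}$,
\[
k^2:=\sigma_m(1-\bx)-\nu r^2=w^2m^2(1-q),\qquad b=q\,b(x_{\rm h})-wm(1-q).
\]
Since $1-x_{\rm h}=\nu/\sigma_m+\OO(w)$, we have $x_{\rm h}\ge-C\tau$, where $\tau=\min\{1,\xi^{1/2}\}$. Take $x_1=-C_1\tau$, with $C_1$ so large that $x_1\le x_{\rm h}-\tau$.

For $x\le x_0<x_{\rm h}$ we have $f''\ge k(x_0)^2f$, so $e^{k(x_0)x}(f'-k(x_0)f)$ is nondecreasing. It vanishes at $-\infty$. Hence $f'\ge kf$ on $(-\infty,x_{\rm h})$.

For $x\le x_1$ we have $1-q\ge w\tau$. Since $|b(x_{\rm h})|\le Ch\le Cw^2m$ and $w/\tau\le\sqrt w$,
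\[
\frac{|b|}{k}\le\sqrt{1-q}+Cq\sqrt{w/\tau}<1 .
\]
Therefore $|F(x)|<\int_{-\infty}^x2k\rho\le\int_{-\infty}^x2ff'=\rho(x)$.

Next, $k(x_1)\ge c\sqrt{\sigma\tau}\ge c/\tau$. So $\rho(x)\le\rho(x_1)e^{-c(x_1-x)/\tau}$ for $x\le x_1$, which gives $|F(x_1)|\le Ch\tau\rho(x_1)$. By Proposition \ref{profile}(i), $\rho(x')\le C\rho(x)$ whenever $x'\le x\le\frac23$ or $\frac13\le x\le x'$. The second bound now follows by integrating $F'$ from $x_1$ if $x\le\frac13$, and from $1$ if $x\ge\frac23$. On $I$ we simply use $|F|\le Ch\le Ch\rho$.

(ii) By \eqref{bbeta} and \eqref{moment}, $\beta=w(\Om-m)-h/3+\OO(h\xi^{1/2})$. Apply this to $m=n$ and use Lemma \ref{optimal}. Since $w|m-n|\le Ch\xi^{1/2}$ by \eqref{scales}, we get $w(\Om-m)=h/3+\OO(h\xi^{1/2})$ for all admissible $m$. The claims follow from this and Proposition \ref{profile}(ii).
\end{proof}

\subsection{Energy Decoupling}

For a complex function $u$ on the half cylinder, set
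\[
j=\operatorname{Im}(u^*\nabla u),\qquad\mu=\curl j,\qquad e=|\nabla u|^2+\frac{r^2\rho}{2\xi^2}(1-|u|^2)^2 .
\]
We often use the inequalities
\begin{equation}\label{basic}
|\mu|\le|\nabla u|^2,\qquad|j|\le|\nabla u|+\big|1-|u|^2\big|\,|\nabla u| .
\end{equation}
With integrals taken with respect to $\mathrm dx\dd y$, define
\begin{gather*}
\HH[u]=\int(\rho e+F\mu),\qquad\E[u]=\HH[u]-\beta\int\zeta'j_y,\\
\F[u]=\int_{x>x_1}\rho e,\qquad\RR[u]=\int_{x<x_1}(\rho-|F|)e\ge0 .
\end{gather*}

\begin{pro}[\textbf{Reduced energy}]\label{decoupling}
(i) If $u$ is bounded and Lipschitz, then $\E[u]=\int(\rho e-2\rho bj_y)$. If moreover $\Psi=g_mue^{im\vartheta}$ is normalized, then $\pi w(\gpf[\Psi]-E_m)=\E[u]$.

(ii) The function $u_m=\gpm/(g_me^{im\vartheta})$ satisfies $\E[u_m]\le\pi w(\gpe-E_m)\le0$.
\end{pro}

\begin{proof}
The first identity is an integration by parts, since $2\rho b=F'+\beta\zeta'$. Expanding $\gpf[\Psi]$ and using \eqref{EL} gives
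\begin{equation}\label{split}
\pi w(\gpf[\Psi]-E_m)=\int(\rho e-2\rho bj_y)+\mathrm{const}\cdot(\|\Psi\|_2^2-1),
\end{equation}
where the constant does not depend on $u$. This proves (i).

The minimizer $\gpm$ is smooth on the closed disc, and $f'(1)\ne0$ in the Dirichlet case. So $u_m$ is smooth up to $x=1$. Apply \eqref{split} to $\chi_k\gpm$, where the $\chi_k$ are logarithmic cut-offs at the origin, so that $\chi_k\gpm\to\gpm$ in $H^1$. For $x<x_1$ the integrand of $\HH$ is nonnegative, and Fatou's lemma gives (ii).
\end{proof}

\begin{lem}[\textbf{Closed curves}]\label{loop}
Let $\Gamma$ be a closed curve of length $|\Gamma|\ge\epsilon$, and let $E=\int_\Gamma\{|\nabla u|^2+\epsilon^{-2}(1-|u|^2)^2\}$. If $\epsilon E$ is small enough, then $|u|>\frac12$ on $\Gamma$. Whenever $|u|\ge c$ on $\Gamma$, the degree $d$ of $u$ satisfies $|\oint_\Gamma j-2\pi d|\le C\epsilon E$ and $|d|\le C(|\Gamma|E)^{1/2}$.
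\end{lem}

\begin{proof}
At some point of $\Gamma$ we have $(1-|u|^2)^2\le\epsilon E$, and $\int_0^{|u|}|1-t^2|\dd t$ oscillates by at most $\epsilon E$ along $\Gamma$. This gives the first claim. For the others write $u=|u|e^{i\varphi}$, so that $j-\nabla\varphi=(|u|^2-1)\nabla\varphi$.
\end{proof}

\section{Estimates of the Reduced Energy}\label{lower}

In this section $h\ge h_0$ for some constant $h_0>0$, so that \eqref{hL} holds, and $u$ is smooth. We use two results on the GL energy.

\medskip\noindent
\textbf{(GL1)} \cite[Theorem 4.1]{SS}. Let $U\subset\mathbb R^2$ be open, let $\epsilon$ be small, and assume $E=\int_Ue^{\rm GL}_\epsilon(v)\le\epsilon^{-1/2}$ and $C\epsilon^{1/4}<\tau<1$. Put $U_\epsilon=\{z\in U:\operatorname{dist}(z,\partial U)>\epsilon\}$. Then $\{|v|\le\frac12\}\cap U_\epsilon$ is covered by finitely many disjoint closed balls whose radii sum to $\tau$. If $\mathsf D$ is the sum of the absolute degrees of the balls contained in $U_\epsilon$, then $\mathsf D\le CE/|\log\epsilon|$ and $E\ge\pi\mathsf D(\log\frac{\tau}{\mathsf D\epsilon}-C)$.

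\medskip\noindent
\textbf{(GL2)} \cite[Theorem 1.3]{JSp}, see also \cite[Appendix B]{JSm}. Let $\epsilon\to0$, and suppose that $\int_{\mathcal B}\psi\det\nabla v_\epsilon\to\pi\psi(0)$, uniformly over $\psi$ with $|\nabla\psi|\le1$ vanishing on $\partial\mathcal B$. Then $\int_{\mathcal B}e^{\rm GL}_\epsilon(v_\epsilon)\ge\pi\log\frac1\epsilon+\gamma-o(1)$.

\subsection{Vortex Squares and Jacobian Estimate}

Let $\delta=L^{-3}$ and $D=(\delta,1-\delta)\times\T$. Let $\chi(x)$ be the piecewise linear cut-off that equals $1$ on $[3\delta,1-3\delta]$ and $0$ outside $[2\delta,1-2\delta]$. Put $P=-\chi F$. By Propositions \ref{profile} and \ref{potential}, on $D$ we have
\begin{equation}\label{P}
\rho=x(1+\OO(\xi^{1/4})),\quad0\le P=\chi\rho\big(\tfrac23hx(1-x)+\OO(\xi^{1/4})\big),\quad|P'|\le CL\rho .
\end{equation}
Where $x>x_1$ and $\chi\neq1$ we have $|F|\le CL^{-2}\rho$. Hence
\begin{equation}\label{edges}
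\HH[u]\ge\RR[u]+(1-CL^{-2})\F[u]-\int P\mu .
\end{equation}

Choose $s\in[L^{-44},2L^{-44}]$ with $\ell/s\in\mathbb N$, and consider the squares $Q\subset D$ of a grid of mesh $s$. Write $z_Q=(x_Q,y_Q)$ for their centers, and put
\[
\rho_Q=\rho(x_Q),\qquad M_Q=\int_Qe+s\int_{\partial Q}e .
\]
By averaging over translations we can choose the grid so that
\begin{equation}\label{grid}
\sum_Q\rho_QM_Q\le C\F[u].
\end{equation}
We call $Q$ good if $M_Q\le L^6$. Lemma \ref{loop} with $\epsilon=2\xi\delta^{-1/2}$ shows that $|u|>\frac12$ on the boundary of a good square. Let $d_Q$ be the degree of $u$ on $\partial Q$ if $Q$ is good, and $d_Q=0$ otherwise. We call $Q$ a \emph{vortex square} if $d_Q\ne0$. For a vector field $X$, let $e_X\ge0$ denote $e$ with $\nabla$ replaced by $\nabla-iX$.

\begin{lem}[\textbf{Estimates in one square}]\label{square}
(i) For every $Q$ and every Lipschitz function $\psi$,
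\[
\Big|\int_Q\psi\mu-2\pi d_Q\psi(z_Q)\Big|\le C\big(s\|\nabla\psi\|_{L^\infty(Q)}+L^{-3}|\psi(z_Q)|\big)M_Q .
\]
(ii) If $Q$ is a vortex square and $|X|\le(sL)^{-1}$, then
\[
\int_Q\rho e_X\ge2\pi\rho_Q|d_Q|(L-58\log L).
\]
\end{lem}

\begin{proof}
(i) By \eqref{basic} it suffices to show that $|\oint_{\partial Q}j-2\pi d_Q|\le CL^{-3}M_Q$. For good squares this is Lemma \ref{loop}. For the others, \eqref{basic} gives $|\oint j|\le2M_Q^{1/2}+C\epsilon M_Q/s$, and $M_Q^{1/2}\le L^{-3}M_Q$.

(ii) With $\epsilon$ as above, $e\ge2e^{\rm GL}_\epsilon(u)$ on $D$. Extend $u|_Q$ to a collar of width $\tau=sL^{-6}$ around $Q$, keeping it constant along the rays from $z_Q$. The collar carries energy at most $C\tau M_Q/s\le C$, and $|u|>\frac12$ there. Apply (GL1) in the enlarged square, with total radius $\tau/4$. Every ball that meets $\{|u|\le\frac12\}$ stays at distance at least $\tau/2$ from its boundary. Hence $|d_Q|\le\mathsf D\le CL^5$, and
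\[
\int_Qe\ge2\pi|d_Q|\Big(\log\frac{\tau}{CL^5\epsilon}-C\Big)\ge2\pi|d_Q|(L-57\log L).
\]
Finally, $e_X\ge(1-L^{-1})e-L|X|^2|u|^2$, $\int_Q|u|^2\le Cs^2$, and $\rho\ge(1-L^{-2})\rho_Q$ on $Q$.
\end{proof}

\begin{pro}[\textbf{Lower bound with a stream function}]\label{master}
Fix $\eta>0$ and put $\kappa=\eta/L$. Let $\phi$ be Lipschitz and supported in $\{2\delta\le x\le1-2\delta\}$, with $|\phi|\le CL\rho$ and $|\nabla\phi|\le CL^{40}\rho$. Put $X=-\rho^{-1}\nabla^\perp\phi$, where $\nabla^\perp=(-\partial_y,\partial_x)$. Then
\begin{multline*}
\HH[u]\ge\RR[u]+\frac\kappa2\F[u]-2\pi\sum d_QP(z_Q)\\
+(1-\kappa)\Big\{\int_D\rho e_X+4\pi\sum d_Q\phi(z_Q)-(1+\xi^{1/2})\int\frac{|\nabla\phi|^2}{\rho}\Big\}.
\end{multline*}
\end{pro}

\begin{proof}
Expanding the square and integrating by parts gives
\[
\int_D\rho e=\int_D\rho e_X+2\int\phi\mu-\int\rho|X|^2|u|^2 .
\]
We have $\rho|X|^2(|u|^2-1)\le\xi^{1/2}\rho|X|^2+\xi\rho e$. Insert this in \eqref{edges}, for a fraction $1-\kappa$ of $\F[u]$. Then apply Lemma \ref{square}(i) to $\phi$ and to $P$. By \eqref{grid} all the errors are at most $CL^{-2}\F[u]\le\frac\kappa2\F[u]$.
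\end{proof}

Combining this proposition with Lemma \ref{square}(ii), each vortex square contributes at least
\begin{equation}\label{WQ}
W_Q=(1-\kappa)\big\{2\pi\rho_Q|d_Q|(L-58\log L)+4\pi d_Q\phi(z_Q)\big\}-2\pi d_QP(z_Q).
\end{equation}

\subsection{Coercivity up to the Threshold}

Let $z_0=(\frac12,0)$. Let $\Phi>0$ be the decaying solution of
\[
-\operatorname{div}(x^{-1}\nabla\Phi)=2\pi\delta_{z_0}\ \text{ in }S=(0,1)\times\mathbb R,\qquad\Phi=0\ \text{ on }\partial S .
\]
Its properties are collected in Appendix \ref{stream}. In particular $\Phi=\frac12(-\log|z-z_0|+H_0)+o(1)$ near $z_0$. Put
\[
c_0=H_0+\frac\gamma\pi-\frac12\log2 .
\]
By \eqref{H0}, the constant \eqref{Cstar} is $C_*=2c_0+\log(3/\sqrt\pi)$. Hence \eqref{hL} gives
\begin{equation}\label{threshold}
\frac h6-L=c_0-\frac\eta2+o(1)\qquad\text{for }\Om=\Om_\eps(\eta),\quad\eta\in\mathbb R\text{ fixed}.
\end{equation}
At fixed $\eps$ the left side increases with $h$ for $h\ge3$. For $h_0\le h\le3$ it tends uniformly to $-\infty$ as $\eps\to0$.

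\begin{pro}[\textbf{Coercivity}]\label{coercive}
Fix $\eta>0$. If $h_0\le h\le6(L+c_0-6\eta)$ and $\eps$ is small, then $\HH[u]\ge\RR[u]+\frac{\eta}{4L}\F[u]$.
\end{pro}

\begin{proof}
\emph{Step 1: the stream function.} Put $t=L^{-40}$ and
\[
T=\tfrac12\Big(\log\frac1t+H_0\Big)-2\eta,\qquad\phi_0=\min\{(\Phi-\eta)_+,T\}.
\]
Then $\phi_0$ is supported in a fixed compact subset of $S$, and $|\nabla\phi_0|\le C/t$. Also $\phi_0=T$ on $B(z_0,t)$ and $\phi_0\ge T-1$ on $B(z_0,4t)$. Testing the equation for $\Phi$ against $\phi_0$ gives $\int x^{-1}|\nabla\phi_0|^2=2\pi T$.

Call $Q$ \emph{central} if $d_Q>0$ and $|x_Q-\frac12|\le L^{-1/3}$. Among the centers of central squares, choose a maximal subset $A$ whose points are at mutual distance at least $4t$. Define
\[
\phi(z)=\max_{a\in A}\phi_0(z-a+z_0),
\]
with $\phi=0$ if $A$ is empty. Almost everywhere, $\nabla\phi$ is the gradient of one of these translates. Since $L^{-1/3}T\to0$, it follows that
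\[
\int\rho^{-1}|\nabla\phi|^2\le(2\pi T+o(1))\,\#A .
\]
We apply Proposition \ref{master} to this $\phi$. It remains to show that its terms other than $\RR[u]+\frac\kappa4\F[u]$ have a nonnegative sum.

\emph{Step 2: the vortex squares.} By \eqref{P},
\[
P(z_Q)\le\rho_Q\big\{\tfrac h6\big(1-4(x_Q-\tfrac12)^2\big)+o(1)\big\},\qquad \tfrac h6\le L+C .
\]
Also $0\le\phi\le C\rho\log L$. Hence every vortex square that is not central satisfies
\begin{equation}\label{noncentral}
W_Q\ge\rho_QL^{1/3},
\end{equation}
whether $d_Q<0$, or $d_Q>0$ and $|x_Q-\frac12|>L^{-1/3}$. For a central square we have $\rho_Q=\frac12+\OO(L^{-1/3})$ and $\phi(z_Q)\ge T-1=20\log L+\OO(1)$. Therefore
\[
W_Q\ge\pi d_Q(22\log L-C).
\]
Assign each central square to a nearest point of $A$. The \emph{balance} of $a\in A$ is the sum of the $W_Q$ assigned to it, minus its cost $2\pi T+o(1)=40\pi\log L+\OO(1)$. If the assigned degrees add up to at least $2$, the balance is positive, because $44>40$.

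\emph{Step 3: points of total degree one.} Let $a=z_Q$ be such a point. Its balance is at least $-C\log L$. No other central square meets $B=B(a,t)$, since it would be assigned to $a$. Moreover no square meets two of the balls $B(a',t)$, $a'\in A$. There are three cases.

(a) $B$ meets another vortex square. By \eqref{noncentral}, that square compensates the deficit.

(b) The $M_{Q'}$ of the squares meeting $B$ add up to more than $L^2$. By \eqref{grid}, the spare term $\frac\kappa4\F[u]$ provides $cL$ for each such $a$, which compensates the deficit.

(c) Neither (a) nor (b) holds. Rescale $B$ to the unit disc. By Lemma \ref{square}(i), the hypothesis of (GL2) holds with error $C(s/t+L^{-3})L^2\to0$. On $B$ we have $\phi=T$, hence $X=0$, and also $\rho=\rho_Q(1+\OO(t))$. So (GL2), with $\epsilon=(\sqrt2+o(1))\xi/t$, gives
\[
\int_B\rho e_X\ge2\pi\rho_Q\Big(L-\log\frac1t-\frac12\log2+\frac\gamma\pi-o(1)\Big).
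\]
We use this in place of Lemma \ref{square}(ii) for $Q$. Nothing is counted twice, since $B$ meets no other vortex square. Because $2\pi T=2\pi\rho_Q(\log\frac1t+H_0-4\eta)+o(1)$, the balance of $a$ is now at least
\[
(1-\kappa)\Big\{\int_B\rho e_X+4\pi T\Big\}-2\pi T-2\pi P(a)-o(1)\ge2\pi\rho_Q\Big(L+c_0-5\eta-\frac h6\Big)-o(1).
\]
This is positive by assumption.
\end{proof}

\section{The Regime $\Om<\Oc$}\label{below}

Here $m=n$ and $h$ is of order $L$. By Lemma \ref{optimal} and \eqref{basic}, for $\kappa=1/L$,
\begin{equation}\label{boundary}
\Big|\beta\int\zeta'j_y\Big|\le Cw\big(\sqrt{\ell\F}+\xi\F\big)\le\frac\kappa2\F+CwL .
\end{equation}

\begin{lem}[\textbf{Normalization of trial functions}]\label{normal}
Let $u$ be Lipschitz, with $|u|\le1$ everywhere and $|u|=1$ outside a set $U\subset[0,1]\times\T$. Assume that $K:=|\E[u]|+\int\rho e\le C\ell L^2$. Then
\[
\pi w(\gpe-\gve)\le\E[u]+C(|U|/\ell)^{1/2}K .
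\]
\end{lem}

\begin{proof}
The function $g_nue^{in\vartheta}$ has mass $1-\theta$, where
\[
0\le\theta=\frac2\ell\int r^2\rho(1-|u|^2)\le\frac{C\xi}{\ell}(|U|K)^{1/2}.
\]
Replace $u$ by $(1-\theta)^{-1/2}u$. The quadratic terms of $\E$ are multiplied by $1+\OO(\theta)$. The square root of the remaining term changes by at most $C\theta\ell^{1/2}/\xi\le C(|U|K/\ell)^{1/2}$. Now apply Proposition \ref{decoupling}(i).
\end{proof}

\subsection{Existence of Vortices}

\begin{proof}[Proof of Theorem \ref{vortices}]
The field $-x^{-1}\nabla^\perp\Phi$ has curl $2\pi\delta_{z_0}$ in $S$. So it is the gradient of a phase $\varphi$ for which $e^{i\varphi}$ is single-valued. By \eqref{Phi}, near $z_0$ we have $\varphi=\arg(z-z_0)+\varphi_1$, with $|\nabla\varphi_1|\le C|\log|z-z_0||$. We normalize $\varphi_1(z_0)=0$. With $t=L^{-3}$, we modify $e^{i\varphi}$ as follows.
\begin{itemize}
\item We cut off $\varphi_1$ in $B(z_0,2t)\setminus B(z_0,t)$. In $B(z_0,t)$ we insert a rescaled minimizer of \eqref{gamma} with $\epsilon=\sqrt2\,\xi/t$.
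\item As $y\to\pm\infty$, $\varphi$ converges exponentially to constants. We interpolate to these constants in $L\le|y|\le L+1$. On the rest of $\T$ we join them by a phase that is linear in $y$ and varies by at most $2\pi$.
\item For $x<0$ we set $u(x,y)=u(0,y)$.
\end{itemize}
Outside $B(z_0,t)$ these changes cost $o(1)$. Proposition \ref{profile}(ii), \eqref{gamma} and \eqref{outer} give
\[
\int\rho e\le\pi\log\frac{t}{\sqrt2\,\xi}+\gamma+\pi\Big(\log\frac1t+H_0\Big)+o(1)=\pi(L+c_0)+o(1).
\]
The vorticity is supported in $B(z_0,t)$, with $\int\mu=2\pi$ and $\int|\mu|\le CL$. Hence
\[
\int F\mu=2\pi F(\tfrac12)+\OO(L^2t)=-\frac{\pi h}6+o(1).
\]
The term containing $\beta$ is $o(1)$. By Lemma \ref{normal} and \eqref{threshold},
\[
\pi w(\gpe-\gve)\le\pi\Big(L+c_0-\frac h6\Big)+o(1)\le-\frac{\pi\eta}{2}+o(1)<0 .
\]

Now apply Proposition \ref{master} to $u_n$, with $\phi=0$ and $\kappa=1/L$. By Proposition \ref{decoupling}(ii) and \eqref{boundary}, $\sum W_Q\le\E[u_n]+o(1)<0$. So some vortex square has $W_Q<0$. This forces $d_Q>0$ and $P(z_Q)\ge\rho_Q(L-59\log L)$. The minimizer vanishes in this square, and \eqref{P} gives $4x(1-x)\ge6L/h-o(1)$ there. By \eqref{hL} this is the claim.
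\end{proof}

\subsection{Distribution of Vorticity}

\begin{proof}[Proof of Theorem \ref{annulus}]
Here $\lambda h=L(1+o(1))$. Define $p$ on $(0,1]$ by
\begin{equation}\label{p}
\lambda xp(x)=2\int_0^xx'\big(v(x')-x'+\tfrac23\big)\dd x'=2\int_0^xx'v\dd x'+\tfrac23x^2(1-x).
\end{equation}
A computation gives $p=x(2a_--x)/a_-^2$ on $(0,a_-]$ and $p=1$ on $[a_-,a_+]$. On $[a_+,1]$ we have
\[
(\lambda xp)'=2x\Big(a_++\frac{\lambda}{2a_+}-x\Big)=\lambda-2(x-a_+)\Big(x-\frac{\lambda}{2a_+}\Big)\le\lambda ,
\]
and \eqref{aplus} says precisely that $p(1)=0$. The derivative changes sign at most once, from positive to negative. Hence $0\le p\le1$, and $\int_0^1xv\dd x=0$. Since $v'=pv'$, an integration by parts gives
\begin{equation}\label{J}
\int_0^1x\big\{v^2-2(x-\tfrac23)v+\lambda v'\big\}\dd x=-J,\qquad J:=\int_0^1xv^2\dd x .
\end{equation}

\emph{Step 1: upper bound.} We use a standard cell construction, cf.\ \cite{SS,CY}. Divide $\T$ into intervals of length $\tau=\ell/\lceil\ell\sqrt L\,\rceil$. Choose $a_-=a_0<\dots<a_k\le a_+$, with $k$ maximal, such that $h\tau(v(a_i)-v(a_{i-1}))=2\pi$. Since $\frac23\le v'\le1$ on $(a_-,a_+)$, this gives $\OO(\ell L)$ rectangles $R$ with sides of order $L^{-1/2}$. Let $z_R=(x_R,y_R)$ be their centers. In each of them solve
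\[
\Delta\psi_R=2\pi\delta_{z_R}-hv'\ \text{ in }R,\qquad\partial_n\psi_R=0\ \text{ on }\partial R .
\]
By reflection and scaling, $|\nabla\psi_R|\le|z-z_R|^{-1}+C\sqrt L$. The field
\[
\big(hv(\min\{x,a_k\})+\alpha\big)\vec e_y+\sum_R1_R\nabla^\perp\psi_R
\]
has curl $2\pi\sum\delta_{z_R}$. For a suitable $\alpha\in[0,2\pi/\ell)$ it is the gradient of a phase $\varphi$ with $e^{i\varphi}$ single-valued. Take $u=e^{i\varphi}\min\{1,\xi^{-1}\min_R|z-z_R|\}$.

Each rectangle has self-energy at most $2\pi x_RL(1+o(1))$, and its cross terms are $\OO(h\|\nabla\psi_R\|_{L^1})=\OO(\sqrt L)$. Moreover $2\pi\sum x_R=\ell h(\int xv'+o(1))$. Propositions \ref{profile}--\ref{decoupling} and \eqref{J} give $\E[u]\le-\ell h^2(J-o(1))$. By Lemma \ref{normal},
\begin{equation}\label{ub}
\pi w(\gpe-\gve)\le-\ell h^2(J-o(1)).
\end{equation}

\emph{Step 2: lower bound.} Let $u=u_n$. By \eqref{basic} and \eqref{P},
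\[
\Big|\int P\mu\Big|=\Big|\int P'j_y\Big|\le CL\big(\sqrt{\ell\F}+\xi^{1/2}\F\big).
\]
Since $\E[u]\le0$, \eqref{edges} and \eqref{boundary} give $\F\le C\ell L^2$. Lemma \ref{square}(ii) then gives $\sum\rho_Q|d_Q|\le C\ell L$. In particular the union $V$ of the vortex squares has area $o(\ell)$.

Apply Proposition \ref{master} with $\kappa=1/L$ and $\phi=-h\chi\int_0^xx'v\dd x'$. Then $|X|\le CL$ everywhere, and $X=h(v+o(1))\vec e_y$ where $\chi=1$. Hence $\int\rho^{-1}|\nabla\phi|^2=\ell h^2(J+o(1))$. By \eqref{P} and \eqref{p}, $2\phi-P=-\chi\rho L(p+o(1))$. Using \eqref{WQ} and \eqref{boundary}, we obtain
\[
\E[u]\ge-\ell h^2J+\frac12\int_{D\setminus V}\rho e_X+2\pi L\sum\rho_Q\big(|d_Q|-(\chi p)(x_Q)\,d_Q\big)-o(\ell L^2).
\]
The two middle terms are nonnegative. Together with \eqref{ub}, this proves the energy asymptotics, because $\ell h^2/(\pi w)=8/(\pi\eps^2)$. It also shows that
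\[
\int_{D\setminus V}\rho e_X=o(\ell L^2),\qquad\sum_{d_Q<0}\rho_Q|d_Q|=o(\ell L).
\]

\emph{Step 3: vorticity.} Let $K\subset(0,1)$ be compact. Outside $V$ we use $j-X|u|^2=\operatorname{Im}(u^*(\nabla-iX)u)$. On $V$ we use $|V|=o(\ell)$ and $\F\le C\ell L^2$. The Cauchy-Schwarz inequality then gives
\[
\int_{K\times\T}|j-hv\,\vec e_y|=o(\ell L).
\]
Hence, for $\psi=\psi(x,wy)$ as in the theorem,
\[
\int\psi\mu=-\int\nabla^\perp\psi\cdot j=\ell h\Big(\iint\psi\,v'\,\frac{\dd\vartheta}{2\pi}\dd x+o(1)\Big),\qquad\ell h=\frac{4\sqrt\pi}{\eps}.
\]
By Lemma \ref{square}(i) and \eqref{grid}, $\int\psi\mu=2\pi\sum d_Q\psi(z_Q)+o(\ell L)$. The negative degrees are negligible by Step 2. So the vortex squares, mapped back to the disc, have the stated properties.
\end{proof}

\section{The Giant Vortex Regime $\Om>\Oc$}\label{above}

\begin{proof}[Proof of Theorem \ref{symmetry}]
Let $h_0>0$ be a small constant. We claim that, for every admissible $m$,
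\begin{equation}\label{final}
\HH[u_m]\ge\RR[u_m]+\kappa_0\F[u_m],\qquad\kappa_0\ge c|\log\eps|^{-1}.
\end{equation}
If $h\le h_0$, Proposition \ref{potential}(i) gives $|F|\le\rho/2$ on $[x_1,1]$, so \eqref{final} holds with $\kappa_0=\frac12$. If $h>h_0$, it holds with $\kappa_0=c/L$, by \eqref{threshold} and Proposition \ref{coercive} applied with $\eta/13$ in place of $\eta$.

Moreover, $|\beta|(1+\xi)/\kappa_0$ can be made as small as we wish, by choosing first $h_0$ and then $\eps$ small. For $h\le h_0$ this follows from $|\beta|\le Ch$ and \eqref{scales}. For $h>h_0$ it follows from Proposition \ref{potential}(ii).

It remains to control the term $\beta\int\zeta'j_y$, which depends on the winding number. For a function $u$ and $x\in I$, put
\[
\mathsf e(x)=\int_\T\big\{|\nabla u|^2+\xi^{-2}(1-|u|^2)^2\big\}\dd y,\qquad\mathsf J(x)=\int_\T j_y\dd y,\qquad\F_I=\int_I\mathsf e\dd x .
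\]
Then $\F_I\le C\F$ by Proposition \ref{profile}(i). By Stokes' formula and \eqref{basic},
\begin{equation}\label{osc}
|\mathsf J(x)-\mathsf J(x')|\le\F_I\qquad\text{for }x,x'\in I .
\end{equation}

\emph{Step 1: the winding number of $\gpm$.} Take $u=u_n$, so that $|\beta|\le w$. Proposition \ref{decoupling}(ii), \eqref{final} and \eqref{basic} give
\[
0\ge c\kappa_0\F_I-Cw\big(\sqrt{\ell\F_I}+\xi\F_I\big).
\]
By \eqref{scales} it follows that $\F_I\le Cw|\log\eps|^2$ and $(1+\xi)\F_I=o(1)$.

The set $G=\{x\in I:\mathsf e(x)\le6\F_I\}$ has measure at least $\frac16$. By Lemma \ref{loop} with $\epsilon=\xi$, for $x\in G$ we have $|u_n|>\frac12$ on $\{x\}\times\T$. The degree $d(x)$ on this circle satisfies $|\mathsf J(x)-2\pi d(x)|=o(1)$ and $|d(x)|\le C|\log\eps|$. By \eqref{osc}, $d(x)$ takes a single value $d$ on $G$. The integer $m=n+d$ is admissible.

\emph{Step 2: decoupling with this winding number.} Now take $u=u_m=(g_n/g_m)e^{-id\vartheta}u_n$, and let all quantities except $G$ refer to $m$ and $u_m$. On the circles $\{x\}\times\T$ with $x\in G$, the function $u_m$ has degree zero, and $|u_m|\ge c$ by Proposition \ref{profile}(i). Choose $x\in G$ with $\mathsf e(x)\le6\F_I$. Lemma \ref{loop} gives $|\mathsf J(x)|\le C\xi\F_I$. Together with \eqref{osc}, this yields
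\[
\Big|\beta\int\zeta'j_y\Big|\le|\beta|\sup_I|\mathsf J|\le C|\beta|(1+\xi)\F[u_m]\le\frac{\kappa_0}2\F[u_m].
\]
Therefore
\[
0\ge\pi w(\gpe-E_m)\ge\E[u_m]\ge\RR[u_m]+\frac{\kappa_0}{2}\F[u_m]\ge0 .
\]
So $E_m=\gpe=\gve$, and $m$ is optimal. Since $\rho-|F|>0$ for $x<x_1$, the density $e$ vanishes identically. Hence $u_m$ is a constant of modulus one. Conversely, $\gpe=\gve$ implies that every optimal symmetric state is a minimizer.
\end{proof}

\appendix
\section{Appendix}

\subsection{The Stream Function of One Vortex}\label{stream}

The function $\Phi$ is the classical stream function of a vortex ring of radius $\frac12$ in a pipe of radius $1$. Writing $\Phi=x^2U$ turns its equation into Poisson's equation for $U$ in the cylinder $\{(Y,y)\in\mathbb R^4\times\mathbb R:|Y|<1\}$, with $x=|Y|$, Dirichlet conditions, and a positive charge on a sphere. Hence $\Phi>0$ in $S$, the field $x^{-1}\nabla\Phi$ is smooth on $\bar S\setminus\{z_0\}$, and both decay exponentially in $|y|$.

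A Fourier transform in $y$ gives, with $x_<=\min\{x,\frac12\}$ and $x_>=\max\{x,\frac12\}$,
\[
\Phi=x\int_0^\infty\cos(ky)\,I_1(kx_<)\Big[K_1(kx_>)-\frac{K_1(k)}{I_1(k)}I_1(kx_>)\Big]\dd k .
\]
The second term is smooth near $z_0$. The first equals $\sqrt{x/2}\;Q_{1/2}(1+|z-z_0|^2/x)$, where $Q_{1/2}$ is the Legendre function of the second kind. It satisfies $Q_{1/2}(1+q)=\frac12\log(32/q)-2+\OO(q|\log q|)$, and this expansion may be differentiated. With $\varrho=|z-z_0|\to0$ we obtain
\begin{equation}\label{Phi}
\Phi=\tfrac12\Big(\log\frac1\varrho+H_0\Big)+\OO(\varrho|\log\varrho|),\qquad\nabla\Phi=-\frac{z-z_0}{2\varrho^2}+\OO(|\log\varrho|),
\end{equation}
where
\begin{equation}\label{H0}
H_0=\log4-2-\int_0^\infty\frac{K_1(k)}{I_1(k)}I_1(k/2)^2\dd k .
\end{equation}
Green's formula then gives, as $t\to0$,
\begin{equation}\label{outer}
\int_{S\setminus B(z_0,t)}x^{-1}|\nabla\Phi|^2=\pi\Big(\log\frac1t+H_0\Big)+o(1).
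\end{equation}

\subsection{The Second Variation at a Symmetric Vortex}\label{secvar}

This subsection is not used in the proofs. It explains the disagreement with \cite[Theorem 1.6]{CPRY}. Let $g=g_n$ have its maximum at $r=R_*$. In \cite[Section 5]{CPRY} the second variation of $\gpf$ at $ge^{in\vartheta}$ is evaluated on
\[
\Xi=2e^{in\vartheta}(A\cos d\vartheta+iB\sin d\vartheta),\quad A=r^{d+1}g'\,1_{\{r<R_*\}},\quad B=n\min\{r,R_*\}^dg,
\]
where $d\ge2$. The computation is taken from \cite{Se}, where the integrals extend over $(0,\infty)$. By the equation for $g$, the terms quadratic in $B$ contribute, for $r<R_*$,
\[
8\pi n^2d^2\int_0^{R_*}r^{2d-1}g^2\dd r=4\pi n^2d\,R_*^{2d}g(R_*)^2-8\pi n^2d\int_0^{R_*}r^{2d}gg'\dd r .
\]
The last integral cancels against the other terms. The boundary term does not, but it is absent from the formula for the second variation in \cite{CPRY}. For $\eps\Om\gg1$ it equals $4\pi\Om^2(d+o(1))g(R_*)^2$. It thus outweighs the negative term $-4\pi\Om^2(d-1+o(1))g(R_*)^2$ on which the instability argument rests.

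\end{document}
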